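\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Heat equations driven by subordinate Brownian noises]{A sharp solvability criterion for stochastic nonlinear heat equations driven by subordinate cylindrical Brownian noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Wick renormalized heat equation on the two-dimensional torus with nonlinearity $\pm u^k$, forced by a cylindrical Brownian motion run with a nondecreasing c\`adl\`ag clock $L$. Nagoji solved this equation locally in time for $k=2$ and left $k\ge3$ open. For every $k\ge3$ we characterize the clocks for which the regularized solutions converge in a scaling-subcritical space of the type used there: $L$ must have more than $\frac{k-2}{k-1}$ derivatives in $L^{k-1}$. For even $k$ we allow a counterterm depending only on time. For the cubic equation the condition is exactly H\"older continuity of $L$. In the defocusing case the solutions are global. In particular, the restriction to $k=2$ is necessary as soon as $L$ has a jump.
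\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the stochastic nonlinear heat equation
\begin{equation}\label{nlh}
\partial_tu-\Delta u=\pm u^k+\partial_tW_L,\qquad u(0)=u_0,
\end{equation}
on $\T=(\mathbb R/2\pi\mathbb Z)^2$ for integers $k\ge3$. Here $W$ is a cylindrical Brownian motion on $L^2(\T)$, $L$ is an independent nondecreasing c\`adl\`ag process with $L(0)=0$, and $W_L(t)=W(L(t))$. We ask for which $L$ the renormalized equation can be solved. There are two reasons for this question.

The first is a problem left open by Nagoji \cite{Nag}. For $L(t)=t$, local solutions exist for all $k$ \cite{DPD}, and they are global in the defocusing case \cite{MW}. For general $L$, \cite[Theorem 1.1]{Nag} gives local solutions when $k=2$. For $k\ge3$ the bounds obtained there on the Wick powers are not integrable in time \cite[Remark 1.2]{Nag}. This does not tell us whether the method fails or the equation does, and we know of no later work that decides it.

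The second is that the clocks $L$ interpolate between space-time white noise and white noise initial data. A jump of $L$ adds a spatial white noise to $u$, which is scaling-critical for $k=3$ and supercritical for $k>3$. Heat equations with subcritical random initial data are studied in \cite{HLR,CM1,CM2}, and weakly coupled critical ones in \cite{GRZ,CD}. In those works the singularity sits at a single time. Here the singular times may form a fractal set, and for $k\ge4$ the threshold then differs from the one predicted by scaling.

As in \cite{HLR,CM1}, we expand the solution to high order. We estimate the expansion by the spectral gap inequality, an idea due to \cite{LOTT} in regularity structures and used for random initial data in \cite{CM2}. The additional ingredient is a system of estimates governed by one weight in time, constructed from $L$.

\subsection{Strategy and main result}
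We condition on $L$ throughout. Thus $L$ is a fixed path, extended by $0$ to negative times, and probabilities refer to $W$. Let $\mu=dL$, let $P_N$ be the projection onto the frequencies $|l|\le N$, and set
\[
\Phi_N(t)=\int_{(0,t]}e^{(t-s)\Delta}P_N\,dW_L(s),\qquad c_N(t)=\E[\Phi_N(t,x)^2].
\]
Let $H_j(\,\cdot\,;c)$ be the Hermite polynomial with variance $c$, and $\Phi_N^{\Diamond j}=H_j(\Phi_N;c_N)$. The regularized equation is
\begin{equation}\label{reg}
\partial_tu_N-\Delta u_N=\pm H_k(u_N;c_N(t))-m_N(t)+P_N\partial_tW_L,\qquad u_N(0)=u_0\in C(\T),
\end{equation}
where $m_N$ is a locally integrable function of time. The equation of \cite{Nag} is the case $m_N=0$. We put $v_N=u_N-\Phi_N$. Any norm of $v_N$ on $[0,T]$ is understood to be $\infty$ if $u_N$ blows up in $[0,T]$.

Write $B^\theta=B^\theta_{\infty,\infty}(\T)$. The solutions in \cite{Nag} are constructed in the scale
\[
X^{\gamma,\kappa}_T=L^\gamma([0,T];B^{2/\gamma-\kappa})\cap C([0,T];B^{-\kappa}).
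\]
These spaces are subcritical for \eqref{nlh} exactly when $\kappa<\kappa_k$, where
\[
\kappa_k=\frac2{k-1}.\qquad\text{We also set}\quad\gamma_k=\frac{2(k-1)}k .
\]
With the exponent $\gamma_k$, the term $\Phi^{\Diamond(k-2)}v$ of the linearized equation is well defined and integrable in time for the clocks below. Let $T_k(L)\in[0,\infty]$ be the supremum of those $T\ge0$ for which
\begin{equation}\label{cond}
\sup_{0<r<1}r^{-\theta}\,\|L-L(\cdot-r)\|_{L^{k-1}(0,T)}<\infty\quad\text{for some }\theta>\frac{k-2}{k-1}.
\end{equation}
Monotonicity gives $T_2(L)=\infty$ for every $L$, in agreement with \cite{Nag}. Our first two theorems say that $T_k(L)$ is the exact horizon of solvability.

\begin{thm}\label{pos}
Let $k\ge3$ and $0<T<T_k(L)$. There are $\kappa<\kappa_k$ and deterministic functions $m_N$, equal to $0$ if $k$ is odd, with the following property. For every $u_0\in C(\T)$ there are a random time $\tau_*>0$ and a process $v$ such that, for each $T'\le T$,
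\[
\mathbf 1_{\{T'<\tau_*\}}\|v_N-v\|_{X^{\gamma_k,\kappa}_{T'}}\to0\quad\text{in probability as }N\to\infty .
\]
If $k$ is odd and the sign is $-$, then $\tau_*=\infty$. The limit $v$ is the sum of an explicit polynomial functional of $W_L$ and the pathwise unique solution of \eqref{rem} below.
\end{thm}

\begin{thm}\label{neg}
Let $k\ge3$ and $\kappa<\kappa_k$. Let $u_0\in C(\T)$, the sign and the $m_N$ be arbitrary.
\begin{enumerate}
\item If $T>T_k(L)$, then $\|v_N\|_{X_T^{\gamma_k,\kappa}}\to\infty$ in probability along a subsequence.
\item Suppose that, for some $T_1<T$, $L$ is not H\"older continuous on $[0,T_1]$ with any exponent larger than $\frac{k-3}{k-1}$. Then the same holds for the weaker norm of $C([0,T];B^{-\kappa})$.
\end{enumerate}
If $L$ has a jump in $(0,T)$, both statements hold along all powers of two.
\end{thm}

For odd $k$, the failure at a jump does not depend on the choice of a spatial norm.

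\begin{thm}\label{jump}
Let $k\ge3$ be odd and $m_N=0$, and suppose that $L$ jumps at $t_0\in(0,T)$.
\begin{enumerate}
\item For the sign $+$, the probability that $u_N$ exists on $[0,t_0+N^{1-k}]$ tends to $0$.
\item For the sign $-$, no subsequence of $(v_N)$ converges in law in $C([0,T];\mathcal D'(\T))$.
\end{enumerate}
\end{thm}

\begin{rem}
For a L\'evy subordinator and $k\ge3$, $T_k(L)$ is the first jump time. It vanishes if the L\'evy measure is infinite, for instance in the stable case. So \cite[Theorem 1.1]{Nag} has no extension to any $k\ge3$ for these noises.
\end{rem}

\begin{rem}
If $L$ is $\vartheta$-H\"older, then $\|L-L(\cdot-r)\|_{L^{k-1}}^{k-1}\lesssim r^{1+(k-2)\vartheta}$, so \eqref{cond} holds when $\vartheta>\frac{k-3}{k-2}$. For a self-similar Cantor function of dimension $\vartheta$ this bound is attained, so the exponent is optimal. For $k\ge4$ it exceeds the scaling exponent $\frac{k-3}{k-1}$. For $k=3$, Theorems \ref{pos} and \ref{neg}(2) show that local convergence in $C([0,T];B^{-\kappa})$ for some $\kappa<1$ is equivalent to H\"older continuity of $L$ near $0$.
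\end{rem}

\begin{rem}
The strict inequality in \eqref{cond} is needed even for the norm of $C([0,T];B^{-\kappa})$. Indeed, a clock equal to $t^{(k-3)/(k-1)}/|\log t|$ near $0$ satisfies the bound in \eqref{cond} with $\theta=\frac{k-2}{k-1}$, and Theorem \ref{neg}(2) applies to it.
\end{rem}

\begin{rem}
For even $k$, Proposition \ref{even} decides when $m_N$ can be dropped. For $k\ge4$ and clocks covered by part (1) but not by part (2) of Theorem \ref{neg}, we do not decide convergence in $C([0,T];B^{-\kappa})$ alone. Nor do we study limits in the space of space-time distributions.
\end{rem}

Section 2 collects standard tools, and Section 3 constructs the weight. In Section 4 we estimate the renormalized Picard iterates and prove their convergence. Theorem \ref{pos} is proved in Section 5, and Theorems \ref{neg} and \ref{jump} in Section 6.

\subsection{Notations}
\begin{enumerate}
\item $\lambda,\nu,\Lambda$ range over the dyadic numbers $1,2,4,\dots$, and $A_\lambda(t)=\lambda^2\mu((t-\lambda^{-2},t])$.
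\item $\|\cdot\|_p$ is the norm of $L^p(\T)$. For an operator defined on $L^2(\T)$, it is the operator norm $L^2\to L^p$.
\item $I_sF(t)=\int_s^te^{(t-r)\Delta}F(r)\,dr$ and $I=I_0$. We write $f(u)=\pm H_k(u;c_N(t))$.
\item Constants in $\lesssim$ may depend on $k,T,L$ and fixed exponents, but not on $N$, times or frequencies.
\item For random $X\ge0$ and deterministic $Y$, $X\preceq Y$ means $\|X\|_{L^p(\Omega)}\lesssim_pY$ for all $p<\infty$. By the inequalities of H\"older and Minkowski, such bounds can be multiplied, summed and integrated.
\end{enumerate}

\section{Preliminary}
\subsection{Function spaces}
Fix a smooth radial function $\chi$ on $\mathbb R^2$, equal to $1$ for $|\xi|\le\frac12$ and supported in $|\xi|<1$. Let $S_\lambda$ be the multiplier with symbol $\chi(\cdot/\lambda)$, and put $\Delta_1=S_1$ and $\Delta_\lambda=S_\lambda-S_{\lambda/2}$. Then $\|F\|_{B^\theta}=\sup_\lambda\lambda^\theta\|\Delta_\lambda F\|_\infty$. These multipliers are uniformly bounded on every $L^p$. For $0\le t\le T$ we have (see \cite[Chapter 2]{BCD})
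\begin{gather*}
\|S_\lambda F\|_\infty\lesssim\lambda^{2/p}\|F\|_p,\qquad \|e^{t\Delta}\Delta_\lambda F\|_p\lesssim e^{-c\lambda^2t}\|\Delta_\lambda F\|_p,\\
\|FG\|_{B^1}\lesssim\|F\|_\infty\|G\|_{B^1}+\|F\|_{B^1}\|G\|_\infty .
\end{gather*}
Write $G=S_\Lambda G+\sum_{\nu>\Lambda}\Delta_\nu G$. Comparing Fourier supports gives, for $\lambda\le\Lambda$,
\begin{equation}\label{prod}
\|S_\lambda(VG)\|_p\lesssim\|S_{4\Lambda}V\|_\infty\|G\|_p+\sum_{\nu>\Lambda}\|S_{4\nu}V\|_\infty\|\Delta_\nu G\|_p .
\end{equation}
In particular, this decomposition defines $VG$ when $G\in B^1$ and $V\in B^{-\theta}$ with $\theta<1$.

\subsection{Probabilistic tools}
For fixed $L$, the noise $dW_L$ is an isonormal process on $\mathcal H=L^2(\mu;L^2(\T))$; see \cite[Lemma 4.1]{Nag}. Wick powers of different orders are orthogonal, and
\begin{equation}\label{cov}
\E[\Phi_N^{\Diamond j}(r,x)\Phi_N^{\Diamond j}(r',y)]=\frac{j!}{(2\pi)^{2j}}\sum_{|l_1|,\dots,|l_j|\le N}e^{\sqrt{-1}(l_1+\dots+l_j)\cdot(x-y)}\prod_{i=1}^jC(l_i;r,r'),
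\end{equation}
where $C(l;r,r')=\int_{(0,r\wedge r']}e^{-|l|^2(r+r'-2s)}d\mu(s)$. We also use the identity
\begin{equation}\label{binom}
H_j(x+y;c)=\sum_{i=0}^j\binom jiH_{j-i}(x;c)\,y^i .
\end{equation}

Let $F$ belong to the sum of the Wiener chaoses of order at most $d$, and let $D$ be the Malliavin derivative. Then all norms $\|F\|_{L^p(\Omega)}$, $1<p<\infty$, are equivalent, and $\operatorname{Var}F\le\E\|DF\|_{\mathcal H}^2$ \cite{Nua}. The Carbery--Wright inequality \cite{CW} states that, for $F\ne0$,
\begin{equation}\label{cw}
\mathbb P\big(|F|\le\epsilon\|F\|_{L^2(\Omega)}\big)\lesssim_d\epsilon^{1/d}.
\end{equation}
If $F$ is a random field with values in these chaoses and with frequencies $O(\lambda)$, then Bernstein's inequality with large $p$ gives, for every $\epsilon>0$,
\begin{equation}\label{sup}
\|F\|_\infty\preceq\lambda^\epsilon\sup_x\|F(x)\|_{L^2(\Omega)} .
\end{equation}

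\section{The time change and its weight}
\subsection{Weights}
Fix $T$ and $\delta\in(0,1)$, and put $b=2-\delta/2$. Let $\mathcal M$ be the uncentered maximal operator on $[0,T]$. A \emph{weight} is a function $\varrho:[0,T]\to[1,\infty]$ with $\varrho\in L^2$ and $\mathcal M(\varrho^b)\lesssim\varrho^b$ everywhere. We set
\[
Q_\lambda(t)=\varrho(t)(\lambda+\varrho(t)),\qquad \Theta_\lambda(t)=\lambda\,(\lambda\wedge\varrho(t)).
\]

\begin{lemm}\label{weight}
Every square integrable $g:[0,T]\to[0,\infty]$ is dominated by a weight. For a weight $\varrho$, $0\le a\le b$ and $c>0$,
\begin{equation}\label{avg}
\int_0^te^{-c\lambda^2(t-r)}\varrho(r)^a\,dr\lesssim\lambda^{-2}(\lambda\wedge\varrho(t))^a .
\end{equation}
\end{lemm}
\begin{proof}
We use the construction of Rubio de Francia \cite{RdF}. Let $C$ be the norm of $\mathcal M$ on $L^{2/b}$, and define $\varrho^b=\sum_{n\ge0}(2C)^{-n}\mathcal M^n((1+g)^b)$. Then $\varrho\ge1+g$, $\varrho\in L^2$ and $\mathcal M(\varrho^b)\le2C\varrho^b$.

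For any weight, H\"older's inequality gives $r^{-1}\int_{(t-r)\vee0}^t\varrho^a\lesssim(r^{-1/2}\wedge\varrho(t))^a$ for $r>0$. Integrating against $\lambda^2re^{-c\lambda^2r}dr$ proves \eqref{avg}.
\end{proof}

\subsection{The weight of $L$}
\begin{lemm}\label{clock}
Let $k\ge3$ and $T<T_k(L)$. There are $\alpha<\kappa_k$, with $\delta:=(\kappa_k-\alpha)/4<\alpha$, and a weight $\varrho$ such that $A_\lambda(t)\lesssim\Theta_\lambda(t)^\alpha$ on $[0,T]$.
\end{lemm}
\begin{proof}
Replace $L$ by $L(\cdot\wedge T)$. Since \eqref{cond} holds on an interval longer than $[0,T]$, we have $\|A_\lambda\|_{L^{k-1}(\mathbb R)}\lesssim\lambda^{2-2\theta}$ with $2-2\theta<\kappa_k$. Also $A_\lambda\lesssim\lambda^2$. As $\alpha\uparrow\kappa_k$ we have $2/\alpha\downarrow k-1$. So for $\alpha$ close to $\kappa_k$, interpolation gives $\|A_\lambda\|_{L^{2/\alpha}}\lesssim\lambda^{\alpha-\epsilon}$ with some $\epsilon>0$. Hence $g=\sup_\lambda\lambda^{-1}A_\lambda^{1/\alpha}$ belongs to $L^2(\mathbb R)$, and $A_\lambda\le(\lambda g)^\alpha$. Choose a weight $\varrho\ge g$ on $[0,T]$.

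For $\lambda\ge2$, pick $t'\in[t,t+\lambda^{-2}]$ with $g(t')\le\lambda\|g\|_{L^2}$. Then $A_\lambda(t)\le4A_{\lambda/2}(t')\lesssim\lambda^{2\alpha}$. The two bounds on $A_\lambda$ prove the lemma.
\end{proof}

We keep $\alpha,\delta,\varrho$ fixed in Sections 4 and 5. Note that
\begin{equation}\label{room}
j\alpha+\delta\le j\kappa_k-3\delta\le2-3\delta\qquad(1\le j\le k-1).
\end{equation}

\section{Renormalization}
\subsection{Lemmas}
For $0\le s<t\le T$, let $\ell=\ell(t,s)$ be the least dyadic number with $\ell\ge(t-s)^{-1/2}$. Thus $\ell\simeq(t-s)^{-1/2}$. We introduce two classes of random fields and one class of random operators $J(t,s)$. All bounds are uniform in $N$.
\begin{itemize}
\item $V\in\cQ(a)$ if $\|S_\lambda V(t)\|_\infty\preceq Q_\lambda(t)^{a/2}$.
\item $G\in\cS(\beta)$ if $\|\Delta_\lambda G(t)\|_\infty\preceq\lambda^{-2}\Theta_\lambda(t)^{1+\beta/2}$.
\item $J\in\cJ(\sigma)$ if, for $p=2$ and $p=\infty$,
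\[
\|J(t,s)\|_p\preceq\ell^{1-2/p-\sigma},\qquad \lambda\|\Delta_\lambda J(t,s)\|_p\preceq\ell^{1-2/p-\sigma}(\ell+\varrho(t)).
\]
\end{itemize}
The classes $\cQ$ and $\cS$ increase with their parameter, and $\cJ$ decreases. The heat semigroup $e^{(t-s)\Delta}$ belongs to $\cJ(0)$.

\begin{lemm}\label{alg}
\textup{(1)} For $0\le j\le k-1$, $\Phi_N^{\Diamond j}\in\cQ(j\alpha+\delta)$.

\textup{(2)} If $a\ge0$, $\beta>0$, $a+\beta<2$, $V\in\cQ(a)$ and $G\in\cS(\beta)$, then $VG\in\cQ(a+\beta)$.
\end{lemm}
\begin{proof}
(1) Lemma \ref{clock} and a dyadic decomposition in $t-s$ give $C(l;t,t)\lesssim\varrho(t)^\alpha\langle l\rangle^{\alpha-2}$. For $j\ge1$ we have $j\alpha<2$, so the $j$-fold convolution of $\langle l\rangle^{\alpha-2}$ on $\mathbb Z^2$ is $O(\langle l\rangle^{j\alpha-2})$. By \eqref{cov}, $\E|S_\lambda\Phi_N^{\Diamond j}(t,x)|^2\lesssim(\lambda\varrho(t))^{j\alpha}$. Now apply \eqref{sup} with $\epsilon=\delta/2$.

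(2) Write $\varrho=\varrho(t)$. Summing separately over $\nu\le\varrho$ and $\nu>\varrho$ gives $\|G\|_\infty\preceq\varrho^\beta$. By \eqref{prod} with $\Lambda\simeq\lambda+\varrho$,
\[
\|S_\lambda(VG)\|_\infty\preceq(\varrho\Lambda)^{a/2}\varrho^\beta+\sum_{\nu>\Lambda}(\varrho\nu)^{(a+\beta)/2}\frac\varrho\nu\lesssim(\varrho\Lambda)^{(a+\beta)/2}.\qedhere
\]
\end{proof}

The next lemma holds for any weight, and for functions as well as operators $G$. In Section 5 we apply it to deterministic data.

\begin{lemm}\label{schauder}
Let $0\le a\le2-\delta$, $V\in\cQ(a)$ and $p\in\{2,\infty\}$. Suppose that, for $s<r<t$,
\[
\|G(r)\|_p\preceq1,\qquad\nu\|\Delta_\nu G(r)\|_p\preceq(r-s)^{-1/2}+\varrho(r).
\]
Put $E_\lambda=\lambda^{-2}\Theta_\lambda(t)^{a/2}$. Then, for every $c>0$,
\begin{equation}\label{int}
\int_s^te^{-c\lambda^2(t-r)}\|S_{2\lambda}(VG)(r)\|_p\,dr\preceq E_\lambda .
\end{equation}
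Consequently $Y=I_s(VG)(t)$ satisfies $\|S_\ell Y\|_p\preceq E_\ell$, $\|\Delta_\lambda Y\|_p\preceq E_\lambda$, and
\begin{equation}\label{gain}
\|Y\|_p\preceq\ell^{a-2},\qquad\lambda\|\Delta_\lambda Y\|_p\preceq\ell^{a-2}(\ell+\varrho(t)).
\end{equation}
\end{lemm}
\begin{proof}
By \eqref{prod} with $\Lambda\simeq\lambda+\varrho(r)$,
\begin{equation}\label{ptw}
\|S_{2\lambda}(VG)(r)\|_p\preceq(\lambda\varrho(r))^{a/2}+\varrho(r)^a+\lambda^{a/2-1}\varrho(r)^{a/2}(r-s)^{-1/2}.
\end{equation}
The first two terms are integrated by \eqref{avg}. For the third we use H\"older's inequality with the exponent $q=2b/a>2$ and its conjugate $q'<2$, together with \eqref{avg} and
\[
\int_s^te^{-c\lambda^2(t-r)}(r-s)^{-q'/2}dr\lesssim\lambda^{q'-2}.
\]
This proves \eqref{int}, and hence the bounds on $S_\ell Y$ and $\Delta_\lambda Y$.

Since $E_\lambda\le\lambda^{a-2}$, summation gives the first bound in \eqref{gain}. That bound implies the second one for $\lambda\le\ell$. For $\lambda>\ell$, let $M=\max(\ell,\lambda\wedge\varrho(t))\le\lambda$. Then $\lambda E_\lambda\le M^{a/2}\lambda^{a/2-1}\le M^{a-1}\le\ell^{a-2}(\ell+\varrho(t))$.
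\end{proof}

\begin{lemm}\label{resp}
Let $0\le a\le2-\delta$, $0\le\sigma<\alpha$, $V\in\cQ(a)$ and $J\in\cJ(\sigma)$. Then the operator $K(t,s)=I_s(VJ(\cdot,s))(t)$ belongs to $\cJ(\sigma+2-a)$, and
\begin{equation}\label{var}
\Big(\int_0^t\|\Delta_\lambda K(t,s)\|_\infty^2\,d\mu(s)\Big)^{1/2}\preceq\lambda^{-2}\Theta_\lambda(t)^{(a+\alpha-\sigma)/2}.
\end{equation}
\end{lemm}
\begin{proof}
Lemma \ref{schauder} with $p=2$ and $G=\ell^\sigma J(\cdot,s)$ gives the required bounds for $p=2$. With Bernstein's inequality it also gives $\|S_\ell K\|_\infty\preceq\ell^{1-\sigma}E_\ell$ and, for $\lambda\le\ell$,
\begin{equation}\label{block}
\|\Delta_\lambda K\|_\infty\preceq(\lambda\wedge\ell)^{1-\sigma}E_\lambda .
\end{equation}

For $\lambda>\ell$, split the integral defining $K$ at $t'=(s+t)/2$. On $(s,t')$ we use Bernstein's inequality, half of the exponential decay, and \eqref{int} with $p=2$. The contribution is
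\[
\preceq\lambda e^{-c\lambda^2/\ell^2}\ell^{-\sigma}E_\lambda\lesssim\ell^{1-\sigma}E_\lambda .
\]
On $(t',t)$ we apply Lemma \ref{schauder} with $p=\infty$ and $G=\ell^{\sigma-1}J(\cdot,s)$, and get the same bound. So \eqref{block} holds for all $\lambda$. The bounds for $p=\infty$ now follow as in the proof of \eqref{gain}.

Finally, Lemma \ref{clock} and the inequalities $\Theta_\nu\le\nu^2$ and $\Theta_{2\nu}\ge2\Theta_\nu$ give
\[
\int_0^t(\lambda\wedge\ell)^{2-2\sigma}d\mu(s)\lesssim1+\sum_{\nu\le\lambda}\nu^{-2\sigma}A_\nu(t)\lesssim\sum_{\nu\le\lambda}\Theta_\nu(t)^{\alpha-\sigma}\lesssim\Theta_\lambda(t)^{\alpha-\sigma}.
\]
Together with \eqref{block}, this proves \eqref{var}.
\end{proof}

\subsection{Convergence of the Picard iterates}
We suppress $N$ and define
\[
U_0=\Phi_N,\qquad U_{n+1}=\Phi_N+I\big(f(U_n)-\E f(U_n)\big),\qquad d_n=U_n-U_{n-1},\qquad V_n=f'(U_n).
\]
These fields lie in finite sums of Wiener chaoses, and each $d_n$ is centered. By translation invariance, $\E f(U_n)$ depends only on $t$. For odd $k$ it vanishes, because $U_n$ is then an odd function of $W$.

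Set $J_0(t,s)=e^{(t-s)\Delta}$ and $J_{n+1}(t,s)=J_0(t,s)+I_s(V_nJ_n(\cdot,s))(t)$. By the chain rule,
\[
D_hU_n(t)=\int_0^tJ_n(t,s)P_Nh(s)\,d\mu(s),\qquad h\in\mathcal H .
\]
Since $P_N$ is a contraction on $L^2$, the spectral gap inequality yields
\begin{equation}\label{sg}
\E|\Delta_\lambda d_n(t,x)|^2\le\E\int_0^t\|\Delta_\lambda(J_n-J_{n-1})(t,s)\|_\infty^2\,d\mu(s).
\end{equation}

\begin{prop}\label{iter}
Let $\beta_n=\max(\alpha-n\delta,\delta)$ and $\sigma_n=\alpha-\beta_n$. For every $n\ge1$,
\[
d_n\in\cS(\beta_n),\qquad J_n-J_{n-1}\in\cJ(\sigma_n),\qquad H_j(U_n;c_N)\in\cQ(j\alpha+\delta)\quad(0\le j\le k-1).
\]
\end{prop}
\begin{proof}
If the first assertion holds up to $n$, then $U_n-\Phi_N\in\cS(\alpha)$. The third assertion then follows from \eqref{binom} and Lemma \ref{alg}. In particular $V_n\in\cQ(2-3\delta)$ by \eqref{room}.

We prove the first two assertions by induction. Suppose that they hold up to some $n\ge1$. Then $J_{n-1}\in\cJ(0)$. Expanding $H_{k-1}(U_{n-1}+d_n;c_N)$ by \eqref{binom} gives
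\[
V_n-V_{n-1}\in\cQ((k-2)\alpha+\delta+\beta_n)\subset\cQ(2-3\delta-\sigma_n).
\]
We have
\[
J_{n+1}-J_n=I_s\big(V_n(J_n-J_{n-1})\big)+I_s\big((V_n-V_{n-1})J_{n-1}\big).
\]
Lemma \ref{resp} applies to these two terms with $(a,\sigma)=(2-3\delta,\sigma_n)$ and $(a,\sigma)=(2-3\delta-\sigma_n,0)$, respectively. In both cases $\sigma+2-a=\sigma_n+3\delta$. Hence $J_{n+1}-J_n\in\cJ(\sigma_n+3\delta)\subset\cJ(\sigma_{n+1})$. By \eqref{sg}, \eqref{var} and \eqref{sup} with $\epsilon=\delta/2$, we get $d_{n+1}\in\cS(\beta_n-2\delta)\subset\cS(\beta_{n+1})$.

The same argument, applied to the single term $J_1-J_0=I_s(V_0J_0)$ with $\sigma_0=0$, starts the induction.
\end{proof}

From now on we fix $n\ge1$ with $\beta_n=\delta$, and we set
\begin{gather*}
\kappa=\kappa_k-\delta,\qquad m_N=\E f(U_{n-1}),\qquad y_N=U_n-\Phi_N,\\
F_0^N=f(U_n)-f(U_{n-1}),\qquad F_j^N=f^{(j)}(U_n)/j!\quad(1\le j\le k).
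\end{gather*}
Thus $F^N_k=F_k=\pm1$. Put $a_0=2-\delta$, $a_k=0$, and $a_j=(k-j)\kappa_k-\delta$ for $0<j<k$. Proposition \ref{iter}, Lemma \ref{alg}, \eqref{binom} and \eqref{room} give
\begin{equation}\label{Fj}
F_j^N\in\cQ(a_j-\delta)\qquad(0\le j<k).
\end{equation}
For $F=(F_j)_{j<k}$ we write
\[
[F](t)=\sum_{j<k}\sup_\lambda Q_\lambda(t)^{-a_j/2}\|S_\lambda F_j(t)\|_\infty .
\]

\begin{prop}\label{conv}
There are $y$ and $F$ such that, for all $p<\infty$, $y_N\to y$ in $L^p(\Omega;X_T^{\gamma_k,\kappa})$ and
\[
\E\int_0^T[F]^p\varrho^2\,dt<\infty,\qquad\E\int_0^T[F^N-F]^p\varrho^2\,dt\to0 .
\]
\end{prop}
\begin{proof}
\emph{Step 1: Fourier coefficients.} Call a sequence of fields \emph{monotone} if its spatial Fourier coefficients are sums of multiple Wiener integrals of bounded order, with respect to the Fourier modes of $W_L$, whose kernels are nonnegative and nondecreasing in $N$. The Wick powers $\Phi_N^{\Diamond j}$ are monotone. Monotonicity is preserved by sums, by $I$, by subtraction of the expectation, and, by the product formula for Wiener integrals, by products. A Fourier coefficient $Z_N$ of a monotone sequence satisfies
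\[
\E|Z_M-Z_N|^2\le\E|Z_M|^2-\E|Z_N|^2\qquad(M\ge N).
\]
So it converges in $L^2(\Omega)$ whenever it is bounded there.

Replace the sign in $f$ by a parameter $z$. By \eqref{binom} and induction, $d_n$, $y_N$ and $F_j^N$ are polynomials in $z$ with monotone coefficients. By positivity, the bounds already proved for $z=1$ bound each coefficient. Therefore, for either sign, the Fourier coefficients of $y_N(t)$ converge for every $t$, and those of $F_j^N(t)$ converge whenever $\varrho(t)<\infty$. The convergence holds in every $L^p(\Omega)$. The assertions on $F$ now follow from \eqref{Fj}, the inequality $Q_\lambda\ge\lambda$, and dominated convergence.

\emph{Step 2: convergence of $y_N$.} Since $y_N\in\cS(\alpha)$,
\[
\lambda^{2/\gamma_k-\kappa}\|\Delta_\lambda y_N(t)\|_\infty\preceq\lambda^{-\delta}\varrho(t)^{1+\alpha/2},\qquad\|\Delta_\lambda y_N(t)\|_\infty\preceq\lambda^\alpha .
\]
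As $\varrho^{1+\alpha/2}\in L^{\gamma_k}$, the first bound and Step 1 give convergence in $L^{\gamma_k}([0,T];B^{2/\gamma_k-\kappa})$.

For the other norm, let $K=J_n-J_0$, extended by $0$ for $t\le s$, and let $a=2-3\delta$. We have $\partial_tK=\Delta K+V_{n-1}J_{n-1}$, so \eqref{ptw} gives
\[
\|\partial_t\Delta_\lambda K(t,s)\|_2\preceq\lambda^2\big(\varrho(t)^a+\varrho(t)^{a/2}(t-s)^{-1/2}\big).
\]
By H\"older's inequality, the integral of the right side over an interval of length $r$ is $O(\lambda^2r^{\delta/2})$, uniformly in $s$. Bernstein's inequality, the spectral gap inequality as in \eqref{sg}, and \eqref{sup} yield
\[
\|\Delta_\lambda(y_N(t)-y_N(t'))\|_\infty\preceq\lambda^4|t-t'|^{\delta/2}.
\]
Interpolating with the bound $\lambda^\alpha$, we may replace the right side by $\lambda^{\alpha+\delta}|t-t'|^\eta$ for some $\eta>0$. By Kolmogorov's criterion, $y_N$ is bounded in $L^p(\Omega;C^{\eta/2}([0,T];B^{-\alpha-2\delta}))$. Since $\kappa=\alpha+3\delta$, Step 1 gives convergence in $C([0,T];B^{-\kappa})$.
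\end{proof}

\section{Construction of the solutions}
\subsection{Proof of Theorem \ref{pos}}
By Taylor's formula, $R_N=u_N-U_n$ solves
\begin{equation}\label{rem}
R=e^{t\Delta}u_0+\sum_{j=0}^kI(F_jR^j)
\end{equation}
with $F^N$ in place of $F$. We show that, almost surely, \eqref{rem} has a unique maximal solution in the class
\begin{equation}\label{class}
R-e^{t\Delta}u_0\in C([0,T'];C(\T))\cap L^2([0,T'];B^1),\qquad T'<\tau_*,\quad T'\le T,
\end{equation}
and that $v=y+R$ has the stated properties.

\emph{Step 1: a pathwise weight.} Let $p=4/a_{k-1}$. By Proposition \ref{conv}, every subsequence has a further subsequence $(N_i)$ such that
\[
\Xi=1+[F]+\sum_i2^i[F^{N_i}-F]
\]
satisfies $\Xi^{p/2}\varrho\in L^2(0,T)$ almost surely. Fix such a realization and a weight $\tilde\varrho\ge\Xi^{p/2}\varrho$, and let $\tilde Q_\lambda$ be defined from $\tilde\varrho$. Then $\tilde Q_\lambda\ge\Xi^{p/2}Q_\lambda$, and $a_j\ge a_{k-1}$ for $j<k$. So for almost every $t$,
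\begin{equation}\label{path}
\|S_\lambda F_j\|_\infty\le\tilde Q_\lambda^{a_j/2},\qquad\|S_\lambda(F_j^{N_i}-F_j)\|_\infty\le2^{-i}\tilde Q_\lambda^{a_j/2}.
\end{equation}
In the rest of the proof, constants may depend on $\tilde\varrho$.

\emph{Step 2: local solutions.} For continuous functions on $[s,s+\tau]\times\T$, set
\[
\|R\|_{s,\tau}=\sup_{s<t\le s+\tau}\Big(\|R(t)\|_\infty+\frac{\|R(t)\|_{B^1}}{(t-s)^{-1/2}+\tilde\varrho(t)}\Big).
\]
This is an algebra norm up to a constant, and $\|e^{(t-s)\Delta}\phi\|_{s,\tau}\lesssim\|\phi\|_\infty$. By \eqref{path} and \eqref{gain},
\begin{equation}\label{contr}
\|I_s(F_jG)\|_{s,\tau}\lesssim\tau^{1-a_j/2}\|G\|_{s,\tau}.
\end{equation}
The function $I_s(F_jG)$ is continuous, because its dyadic blocks are continuous and their sum converges uniformly.

Suppose that $\|R(s)\|_\infty\le M$ with $M\ge1$, and take $\tau=\epsilon M^{1-k}$. We have $1-a_j/2=\frac{j-1}{k-1}+\frac\delta2$ for $0<j<k$, and $1-a_0/2=\frac\delta2$. So on a ball of radius $CM$, the terms $I_s(F_jR^j)$ with $j<k$ have size $O(\tau^{\delta/2}M)$ and Lipschitz constant $O(\tau^{\delta/2})$. For $j=k$ these quantities are $O(\epsilon M)$ and $O(\epsilon)$. For a small $\epsilon$ independent of $M$ and $s$, Banach's fixed point theorem therefore solves the equation on $[s,s+\tau]\cap[0,T]$.

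We obtain a maximal solution, which can be continued as long as $\|R(t)\|_\infty$ stays bounded. Let $\tau_*$ be its blow-up time, with $\tau_*=\infty$ if there is no blow-up in $[0,T]$. Restarting on overlapping intervals shows that $\|R\|_{0,T'}<\infty$ for $T'<\tau_*$. Then \eqref{gain} gives
\[
\|R(t)-e^{t\Delta}u_0\|_{B^1}\lesssim t^{\delta/2}(t^{-1/2}+\tilde\varrho(t)),
\]
which proves \eqref{class}. Given two solutions in the class \eqref{class}, enlarge $\tilde\varrho$ so that both have finite norm. Then \eqref{contr} shows that they coincide. In particular, $R$ and $\tau_*$ do not depend on the subsequence or on $\tilde\varrho$.

\emph{Step 3: convergence.} Let $T'<\tau_*$. By the second bound in \eqref{path}, the contraction estimate shows that $R_{N_i}$ exists and converges to $R$ in $\|\cdot\|_{s,\tau}$, successively on finitely many intervals covering $[0,T']$. Since $\gamma_k<2$ and $2/\gamma_k-\kappa\le1$, these norms control that of $X_{T'}^{\gamma_k,\kappa}$. The original subsequence was arbitrary, so Proposition \ref{conv} gives the convergence in probability of $v_N=y_N+R_N$.

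\emph{Step 4: the defocusing case.} Let $k$ be odd and $F_k=-1$. The following comparison at the natural scale is in the spirit of \cite{MoW}. In the setting of Step 2, let $\bar R$ solve $(\partial_t-\Delta)\bar R=-\bar R^k$ with $\bar R(s)=R(s)$. The maximum principle gives $\|\bar R(t)\|_\infty\le M$ and
\[
\|\bar R(s+\tau)\|_\infty\le(1+(k-1)\epsilon)^{-1/(k-1)}M .
\]
In the uniform norm on $[s,s+\tau]\times\T$, Step 2 gives $\|R-\bar R\|\le C\tau^{\delta/2}M+C\epsilon\|R-\bar R\|$. We may assume $C\epsilon\le\frac12$. Then $\|R-\bar R\|=o(M)$ as $M\to\infty$, uniformly in $s$. Thus $\|R(s+\tau)\|_\infty\le M$ for all large $M$. Iterating with one such $M\ge\|u_0\|_\infty$ proves $\tau_*=\infty$.\qed

\subsection{The counterterm for even $k$}
\begin{prop}\label{even}
Let $k\ge4$ be even and $T<T_k(L)$, and let $m_N$ be as above.
\begin{enumerate}
\item If $\sup_N\int_0^T|m_N|<\infty$, or if $T<T_{k+1}(L)$, then Theorem \ref{pos} holds without a counterterm.
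\item If $\sup_N\int_0^{T'}|m_N|=\infty$ for every $T'>0$, then without a counterterm $v_N$ converges in probability in $C([0,T'];\mathcal D')$ on no event of positive probability, for any $T'>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Changing $(u,W)$ into $(-u,-W)$, we may take the sign $+$. By Step 1 of Proposition \ref{conv}, $m_N(t)$ is nonnegative and nondecreasing in $N$. Dropping the counterterm adds $\int_0^tm_N$ to the right side of \eqref{rem}.

If $\sup_N\int_0^Tm_N<\infty$, this term converges uniformly, and Section 5.1 applies unchanged. If $T<T_{k+1}(L)$, use Lemmas \ref{clock} and \ref{alg}(1) with $k+1$ in place of $k$. Then $F_j^N=\pm\binom kj\Phi_N^{\Diamond(k-j)}$ satisfies \eqref{Fj} and is monotone up to sign, so the argument applies to $R_N=u_N-\Phi_N$.

In case (2), choose $t_N\to0$ with $\int_0^{t_N}m_N=1$. By \eqref{contr}, $\|R_N(t_N)-u_0-1\|_\infty\to0$ in probability, while $y_N(t_N)\to0$ in $B^{-\kappa}$. Hence the spatial mean of $v_N(t_N)-v_N(0)$ tends to $1$, which excludes uniform convergence to a continuous limit.
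\end{proof}

\section{Non-existence of the solutions}
\subsection{Proof of Theorem \ref{neg}}
Fix $0<T_1<T$ and $\gamma\in[\gamma_k,\infty)$, and set
\[
q=k\gamma,\qquad\zeta_*=\kappa_k-\frac2q>0,\qquad\Gamma_\lambda=\|A_\lambda\|^{1/2}_{L^{q/2}(0,T_1+\lambda^{-2})}.
\]

\begin{prop}\label{div}
Let $\kappa<\kappa_k$. If $\sup_\lambda\lambda^{-\zeta}\Gamma_\lambda=\infty$ for all $\zeta<\zeta_*$, then $\|v_N\|_{X_T^{\gamma,\kappa}}\to\infty$ in probability along a subsequence.
\end{prop}
\begin{proof}
Increasing $\kappa$, we may assume that $\epsilon_0=\kappa_k-\kappa<\zeta_*$. Fix $\zeta\in(\zeta_*-\epsilon_0/k,\zeta_*)$. The record values of $\lambda^{-\zeta}\Gamma_\lambda$ provide infinitely many dyadic $N$ with
\begin{equation}\label{record}
\Gamma_N\gtrsim N^\zeta,\qquad\Gamma_N\gtrsim\max_{\lambda\le N}\Gamma_\lambda .
\end{equation}
We consider only large $N$ of this kind. Let $|\cdot|_r$ be the norm of $L^r((0,T_1+4N^{-2});L^\infty(\T))$, and let $Z=\Delta_NI\Phi_N^{\Diamond k}$.

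\emph{Step 1: a deterministic upper bound.} Suppose that $\|v_N\|_{X_T^{\gamma,\kappa}}\le C_0$. In this step constants may depend on $C_0$ and $u_0$. Put
\[
M=1+|v_N|_q+|\Phi_N|_q+|c_N^{1/2}|_q .
\]
Then $|f(u_N)|_\gamma\lesssim M^k$. Interpolating the two norms in $X_T^{\gamma,\kappa}$ gives $|\Delta_\lambda v_N|_q\lesssim\lambda^{\zeta_*-\epsilon_0}$. For $\lambda\ge2$, the block $\Delta_\lambda$ annihilates $m_N$. So Duhamel's formula and Young's inequality in time also give
\[
|\Delta_\lambda v_N|_q\lesssim\lambda^{-2/q}+\lambda^{-(k-1)\zeta_*}M^k .
\]
Using the first bound for $\lambda\le\Lambda$ and the second for $\lambda>\Lambda$, we obtain
\[
|v_N|_q\lesssim\Lambda^{\zeta_*-\epsilon_0}+\Lambda^{-(k-1)\zeta_*}M^k .
\]
Take $\Lambda\simeq M^{(1+\eta)/\zeta_*}$, where $\eta>0$ satisfies $(1+\eta)(1-\epsilon_0/\zeta_*)\le1-\eta$. Then $|v_N|_q\lesssim M^{1-\eta}$. Consequently
\[
M\lesssim M_0:=1+|\Phi_N|_q+|c_N^{1/2}|_q,\qquad|f(u_N)-f(\Phi_N)|_\gamma\lesssim M_0^{k-\eta}.
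\]
Now
\[
\pm Z=\Delta_Nv_N-\Delta_Ne^{t\Delta}u_0-\Delta_NI\big(f(u_N)-f(\Phi_N)\big).
\]
Since $2+\kappa-2/\gamma=k\zeta_*-\epsilon_0$, it follows that
\begin{equation}\label{upper}
N^2|Z|_\gamma\lesssim N^{k\zeta_*-\epsilon_0}+M_0^{k-\eta}.
\end{equation}

\emph{Step 2: probabilistic bounds.} Let $\epsilon>0$. We have $c_N\lesssim1+\sum_{\lambda\le N}A_\lambda$ and $A_N\le4A_{N/2}$. By \eqref{record}, this gives $|c_N^{1/2}|_q^2\lesssim\Gamma_N^2\log N$. By \eqref{sup} and Markov's inequality, $M_0\le N^\epsilon\Gamma_N$ with probability tending to $1$.

Next let $\sigma(t)=\|Z(t,0)\|_{L^2(\Omega)}$, and compute $\sigma(t)^2$ from \eqref{cov}. All terms are nonnegative. For $r,r'\in[t-N^{-2},t]$ and $|l|\le N$ we have $C(l;r,r')\gtrsim N^{-2}A_N(t-2N^{-2})$. The sum of the squared symbol of $\Delta_N$ at $l_1+\dots+l_k$, over $|l_1|,\dots,|l_k|\le N$, is $\gtrsim N^{2k}$. Hence
\[
\sigma(t)^2\gtrsim N^{-4}A_N(t-2N^{-2})^k,\qquad\text{and so}\qquad|\sigma|_\gamma\gtrsim N^{-2}\Gamma_N^k .
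\]
By \eqref{cw},
\[
\E\int\sigma(t)^\gamma\,\mathbf 1_{\{|Z(t,0)|<N^{-\epsilon}\sigma(t)\}}\,dt=o(1)\int\sigma(t)^\gamma dt .
\]
Thus $N^2|Z|_\gamma\gtrsim N^{-\epsilon}\Gamma_N^k$ with probability tending to $1$.

Choose $\epsilon$ with $k\zeta-\epsilon>k\zeta_*-\epsilon_0$ and $(k+1)\epsilon<\zeta\eta$. As $\Gamma_N\gtrsim N^\zeta$, the two bounds of this step contradict \eqref{upper} for large $N$. Therefore $\mathbb P(\|v_N\|_{X_T^{\gamma,\kappa}}\le C_0)\to0$ for every $C_0$.
\end{proof}

For Theorem \ref{neg}(1), take $\gamma=\gamma_k$ and $T_1\in(T_k(L),T)$. Then $q/2=k-1$ and $\zeta_*=\frac1{k-1}$. A bound $\Gamma_\lambda\lesssim\lambda^\zeta$ with $\zeta<\zeta_*$ would give \eqref{cond} on $[0,T_1]$ with $\theta=1-\zeta$, which is impossible. So Proposition \ref{div} applies.

For (2), choose $\gamma$ so large that $\kappa'=\kappa+2/\gamma<\kappa_k$. The norm of $C([0,T];B^{-\kappa})$ then controls that of $X_T^{\gamma,\kappa'}$. Suppose that $\Gamma_\lambda\lesssim\lambda^\zeta$ with $\zeta<\zeta_*$. Averaging the inequality $A_\lambda(t)\le4A_{\lambda/2}(t')$ over $t'\in[t,t+\lambda^{-2}]$ gives $A_\lambda(t)\lesssim\lambda^{2\zeta+4/q}$ for $t\le T_1$. Then $L$ is H\"older on $[0,T_1]$ with the exponent $1-\zeta-2/q>\frac{k-3}{k-1}$, contrary to the assumption. So Proposition \ref{div} applies again.

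Finally, if $L$ jumps in $(0,T_1)$, then $\Gamma_\lambda\simeq\lambda^{1-2/q}$, and $1-2/q\ge\zeta_*$. Hence \eqref{record} holds for every dyadic $N$.\qed

\subsection{Proof of Theorem \ref{jump}}
Let $h$ be a trigonometric polynomial with $P_Nh=h$. Shifting the noise by $\mathbf 1_{\{t_0\}}h/\mu(\{t_0\})\in\mathcal H$ has the effect of adding $h$ to $u_N$ at time $t_0$. We call the resulting solution $u^h$. We use repeatedly that $c_N\lesssim N^2$ and $N^2\le N^{k-1}$.

\emph{Proof of \textup{(1)}.} Let
\[
h(x)=KN^{-3}\Big|\sum_{|l|\le N/2}e^{\sqrt{-1}l\cdot x}\Big|^2 ,
\]
where $K$ is a large constant. Then $h\ge0$ and $\|h\|_2\lesssim K$, and $h\gtrsim KN$ on a ball of radius $c/N$.

Suppose that two solutions, whose difference $w$ at time $t_0$ is at least a translate of $h$, both exist up to $t_0+N^{1-k}$. Then $w\ge0$. Since $f'(u)\ge u^{k-1}-CN^{k-1}$, we have
\[
(\partial_t-\Delta)w\ge cw^k-CN^{k-1}w .
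\]
Following Kaplan \cite{Kap}, test against the first Dirichlet eigenfunction of the translated ball, normalized to have integral $1$. The resulting function $Y$ satisfies $Y'\ge cY^k-CN^{k-1}Y$ and $Y(t_0)\gtrsim KN$. For a sufficiently large $K$ independent of $N$, it blows up before $t_0+N^{1-k}$. This is a contradiction.

Let $\mathcal A_N$ be the event in (1), and let $h_x=h(\cdot-x)$. We have shown that, for each $x$, the events
\[
\{u^{jh_x}\text{ exists on }[0,t_0+N^{1-k}]\},\qquad j=1,2,\dots,
\]
are disjoint. By the Cameron--Martin theorem their probabilities are $\E[\mathbf 1_{\mathcal A_N}Z_{j,x}]$, where
\[
\E Z_{j,x}=1,\qquad\E[Z_{j,x}Z_{j,x'}]=\exp\big(j^2\langle h_x,h_{x'}\rangle_{L^2}/\mu(\{t_0\})\big).
\]
The inner products are uniformly bounded. By Parseval's identity, their mean square over $(x,x')$ is $O(N^{-2})$. So for each $j$, the average of $Z_{j,x}$ over $x$ tends to $1$ in $L^2(\Omega)$. Summing over $j\le j_0$ and averaging over $x$ gives $j_0\limsup_N\mathbb P(\mathcal A_N)\le1$. As $j_0$ is arbitrary, (1) follows.

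\emph{Proof of \textup{(2)}.} For random fields, $O(\cdot)$ and $o(\cdot)$ now refer to every norm $L^p(\Omega\times\T)$ with $p<\infty$. We write $\langle\cdot\rangle$ for the spatial mean.

For even $p$, test the equation for $v_N$ with $v_N^{p-1}$. By Young's inequality, $Y=\E\langle v_N^p\rangle$ satisfies
\[
Y'\le-cY^{1+(k-1)/p}+Cc_N^{(p+k-1)/2}.
\]
By comparison, for $0<\eta\le t$,
\[
Y(t)^{1/p}\lesssim\eta^{-1/(k-1)}+\sup_{[t-\eta,t)}c_N^{1/2}.
\]
Thus $v_N=O(N)$ on $[t_0,T]$. Moreover,
\[
\limsup_NN^{-2}\sup_{[t_0-\eta,t_0)}c_N\lesssim\mu([t_0-2\eta,t_0)),
\]
and the right side tends to $0$ with $\eta$. Hence $v_N(t_0)=o(N)$.

Let $\epsilon\in(0,1)$ and $t_N=t_0+\epsilon N^{1-k}$. For a constant $h\in[0,1]$, set $z=u^h-\Phi_N$ and $w=\partial_hu^h$ on $[t_0,t_N]$. Then
\[
z=e^{(t-t_0)\Delta}(v_N(t_0)+h)+I_{t_0}f(u^h),\qquad w=1+I_{t_0}(f'(u^h)w).
\]
Since $f'\le CN^{k-1}$, the maximum principle gives $0\le w\le C$. Hence $z=O(N)$, and $f^{(j)}$ is $O(N^{k-j})$ at every point between $\Phi_N$ and $u^h$. For fixed $\epsilon$ and large $N$, the two equations give first $z=O(\epsilon N)$ and $w=1+O(\epsilon)$, and then
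\[
z=I_{t_0}f(\Phi_N)+O(\epsilon^2N),\qquad w=1+I_{t_0}f'(\Phi_N)+O(\epsilon^2).
\]
Consequently, with constants independent of $\epsilon$ and $h$,
\[
f'(u^h)w=f'(\Phi_N)+f''(\Phi_N)I_{t_0}f(\Phi_N)+f'(\Phi_N)I_{t_0}f'(\Phi_N)+O(\epsilon^2N^{k-1}).
\]
The first two terms on the right are centered, by the orthogonality of Wick powers. For $r,r'\in[t_0,t_N]$ and $|l|\le N$ we have $C(l;r,r')\gtrsim\mu(\{t_0\})$. So by \eqref{cov}, the third term has expectation $\gtrsim(t-t_0)N^{2(k-1)}$. Integrating in time, we find
\[
\E\langle w(t_N)\rangle-1\ge c\epsilon^2-C\epsilon^3 .
\]
Fix $\epsilon$ so that the right side is positive.

Put $G_N^h=\langle z(t_N)-z(t_0)\rangle$. Then
\[
G_N^1-G_N^0=\int_0^1(\langle w(t_N)\rangle-1)\,dh
\]
is uniformly bounded, and its expectation stays away from $0$. Suppose that $v_N$ converges in law in $C([0,T];\mathcal D')$ along a subsequence. Then $\langle v_N\rangle$ is tight in $C[0,T]$, so $G_N^0\to0$ in probability. The variable $G_N^1$ is obtained from $G_N^0$ by a Cameron--Martin shift independent of $N$, so $G_N^1\to0$ in probability as well. Bounded convergence gives $\E[G_N^1-G_N^0]\to0$, a contradiction.\qed

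\end{document}
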